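\documentclass[10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\M}{\bm{M}}
\newcommand{\U}{\bm{U}}
\newcommand{\V}{\bm{V}}
\newcommand{\W}{\bm{W}}
\newcommand{\X}{\bm{X}}
\newcommand{\Y}{\bm{Y}}
\newcommand{\Z}{\bm{Z}}
\newcommand{\A}{\bm{A}}
\newcommand{\bC}{\bm{C}}
\newcommand{\bG}{\bm{G}}
\newcommand{\bH}{\bm{H}}
\newcommand{\bI}{\bm{I}}
\newcommand{\bL}{\bm{L}}
\newcommand{\bXi}{\bm{\Xi}}
\newcommand{\bGamma}{\bm{\Gamma}}
\newcommand{\e}{\bm{e}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\PT}{\mathcal{P}_{T}}
\newcommand{\PTp}{\mathcal{P}_{T^{\bot}}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dn}[1]{\Vert #1\Vert_{\diamond}}
\DeclareMathOperator{\tr}{tr}

\title{Incoherence-Optimal Matrix Completion from a Single Contraction}
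\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of Chen's theorem that nuclear norm minimization completes an $n\times n$ matrix of rank $r$ from $O(\mu_0nr\log^2n)$ random entries, where $\mu_0$ is the standard incoherence parameter. The proof covers rectangular matrices and has explicit constants. It consists of a telescoping identity and one contraction lemma, and the only result it quotes is the matrix Bernstein inequality. In particular, it needs no approximate isometry on the tangent space, and the tangent projection is handled without any concentration estimate. As an extension, we obtain a short proof of the recent theorem that one of the two logarithmic factors can be removed.
\end{abstract}

\section{Introduction}

In matrix completion one sees a random subset of the entries of a low-rank matrix and tries to fill in the rest. Chen~\cite{chen} proved that the completion of smallest nuclear norm is correct, with high probability, once the number of observations exceeds the number of degrees of freedom by a factor of order $\mu_0\log^2n$. Here $\mu_0$ is the \emph{standard incoherence} parameter, which measures how unevenly the row and column spaces are spread over the coordinates. Earlier guarantees of this type also involved a \emph{joint incoherence} parameter, which can be as large as $\mu_0^2r$.

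Chen's proof builds an approximate dual certificate by the golfing scheme and rests on four concentration lemmas. One shows that sampling is an approximate isometry on the tangent space $T$. Two follow the golfing residual in the $\ell_\infty$ and $\ell_{\infty,2}$ norms, and the last turns these into a spectral norm bound.

In this paper we show that \emph{one lemma suffices}, and that its proof is about as long as that of the easiest of the four. We keep the sample splitting of the golfing scheme and make two changes.
\begin{enumerate}
\item We measure the sampling error \emph{before} it is projected onto $T$, in a norm that records what the projection will use. The effect of the projection is then bounded by Cauchy--Schwarz, and the random sums that remain all have the same Bernstein parameters.
\item We start the iteration from every matrix unit $\e_i\e_j^\top$, as well as from the sign matrix of the target. This requires no new estimate. It shows that a feasible perturbation is controlled by its component orthogonal to $T$, so the approximate isometry can be dropped.
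\end{enumerate}

\paragraph*{Related work}
Exact completion by nuclear norm minimization goes back to Cand\`es and Recht~\cite{cr} and Cand\`es and Tao~\cite{ct}. The golfing scheme and the use of inexact certificates are due to Gross~\cite{gross}; see also Recht~\cite{recht} and the textbook account in~\cite[Section~16.4]{bss}. We use the Bernoulli form of the scheme from~\cite{clmw}. The observation that the Bernstein variance depends only on row and column norms is Chen's~\cite{chen}, was developed further in~\cite{cbsw}, and is essential here too. Ding and Chen~\cite{dc} replaced one factor $\log n$ by $\log(\mu_0r)$, and Hariri~\cite{hariri} and Yan et al.~\cite{yan} have recently removed that factor. Merging several norms into one is not new: Cai, Lu and You~\cite{cly} analyze nonconvex methods with a weighted maximum of the spectral, $\ell_{\infty,2}$ and $\ell_\infty$ norms, and \cite{yan} uses a combined norm on $T$. The row-wise quantities in our norm are familiar from entrywise eigenvector analysis~\cite{afwz}. We compare the proofs after stating the theorem.

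\paragraph*{Organization}
Section~\ref{sec:main} states the theorem and explains what has been simplified. Section~\ref{sec:ext} describes the extension to a single logarithm. The theorem is proved in Section~\ref{sec:proof} from one proposition and one lemma, which are verified in Appendices~\ref{app:prop} and~\ref{app:lem}. Section~\ref{sec:disc} is a brief discussion. Appendix~\ref{app:opt} concerns only the extension.

\paragraph*{Notation}
Matrices and vectors are written in bold, and $\e_i$ is a standard basis vector. We write $\Vert\cdot\Vert$, $\Vert\cdot\Vert_*$ and $\Vert\cdot\Vert_2$ for the spectral, nuclear and Euclidean norms. The trace inner product is $\langle\X,\Z\rangle=\tr(\X^\top\Z)$, and it satisfies $|\langle\X,\Z\rangle|\le\Vert\X\Vert\,\Vert\Z\Vert_*$. The entrywise product is $\X\circ\Z$, and $\Z^{\circ2}=\Z\circ\Z$. Logarithms are natural unless a base is shown.

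\section{Main Results}\label{sec:main}

Fix $\M\in\mathbb{R}^{n_1\times n_2}$ of rank $r\ge1$, with compact SVD $\U\bm{\Sigma}\V^\top$. From now on $n:=n_1+n_2$. The set $\Omega$ of observed positions contains each pair $(i,j)$ independently with probability $p$, and we solve
\begin{equation}\label{eq:prog}
\min_{\X}\ \Vert\X\Vert_*\qquad\text{subject to}\quad X_{ij}=M_{ij}\ \text{ for all }(i,j)\in\Omega .
\end{equation}
Let $\bu_i:=\U^\top\e_i$ and $\bv_j:=\V^\top\e_j$. Standard incoherence with parameter $\mu_0$ means that
\begin{equation}\label{eq:inc}
\Vert\bu_i\Vert_2^2\le\frac{\mu_0r}{n_1}\quad\text{and}\quad\Vert\bv_j\Vert_2^2\le\frac{\mu_0r}{n_2}\qquad\text{for all }i,j .
\end{equation}

\begin{thm}\label{thm:main}
Let $\M$ satisfy~\eqref{eq:inc} and let $\beta>0$. If
\[
p\ \ge\ 216(\beta+5)\,\frac{\mu_0r\log^2(n_1+n_2)}{\min\{n_1,n_2\}},
\]
then, with probability at least $1-(n_1+n_2)^{-\beta}$, the only minimizer of~\eqref{eq:prog} is $\M$.
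\end{thm}

\subsection{Strength of Theorem~\ref{thm:main}}

For any fixed $\beta$ this is Theorem~1 of~\cite{chen}, with $c_0=216(\beta+5)$, $c_1=1$ and $c_2=\beta$. Nothing is assumed about joint incoherence, the aspect ratio or the nonzero singular values. For square matrices, the lower bound of~\cite{ct} shows that the condition on $p$ is within one logarithmic factor of what any method needs.

\subsection{Comparison with Prior Work}

The table lists the steps in the proof of~\cite{chen} and what takes their place. Here $\PT$ denotes the projection onto the tangent space.

\begin{center}
\begin{tabular}{ll}
\hline
Step in~\cite{chen} & In this paper\\
\hline
Approximate isometry on $T$ (Lemma 1, quoted) & not needed\\
$\ell_\infty$ concentration through $\PT$ (Lemma 4, quoted) & the deterministic bound~\eqref{eq:det}\\
$\ell_{\infty,2}$ concentration through $\PT$ (Lemma 3) & \eqref{eq:det} and the vector sums in Lemma~\ref{lem:contract}\\
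Spectral norm concentration (Lemma 2) & the matrix sum in Lemma~\ref{lem:contract}\\
Recursions in three norms, two of them coupled & one geometric sequence\\
Inexact duality (Proposition 2 and Lemma 5) & Proposition~\ref{prop:chain}\\
\hline
\end{tabular}
\end{center}

Merging the norms of the golfing residual into one would shorten the recursions, but all four concentration estimates would still have to be proved. The saving here comes from the two changes described in the introduction.

The sharper theorems of~\cite{dc,hariri,yan} take more work. Each uses a separate conditioning bound for the sampling operator on $T$. In addition, \cite{dc} combines golfing with a leave-one-out induction, \cite{hariri} expands trace moments over set partitions, and \cite{yan} iterates a noncommutative Rosenthal inequality.

\section{Extensions}\label{sec:ext}

The optimality condition in Proposition~\ref{prop:chain} below is preserved under averaging. We may therefore run the iteration with the batches in every possible order and average the results. This removes a logarithm.

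\begin{thm}[\cite{hariri}; \cite{yan} for square matrices]\label{thm:opt}
There is a universal constant $c$ with the following property. If $\M$ satisfies~\eqref{eq:inc} and
\[
p\ \ge\ c\,\frac{\mu_0r\log(n_1+n_2)}{\min\{n_1,n_2\}},
\]
then, with probability at least $1-(n_1+n_2)^{-3}$, the only minimizer of~\eqref{eq:prog} is $\M$.
\end{thm}

A complete proof is in Appendix~\ref{app:opt}. The averaged iterates are a batched form of the U-statistics of Yan et al.~\cite{yan}. As in that paper, the term of degree $\ell$ is compared with a product of $\ell$ independent averages and is estimated through a moment of order about $(\log n)/\ell$; these devices go back to~\cite{hoeffding} and~\cite{ct}, respectively. Our argument differs in two respects. It needs no conditioning bound on $T$, and it reduces the moment estimate to conditional means of a polynomial with nonnegative coefficients.

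\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

A feasible perturbation vanishes on $\Omega$, so its inner product with a matrix is unaffected if we alter that matrix on $\Omega$. The plan is to alternate such alterations with projections onto $T$, gaining a factor of four each time. Put
\[
\nu:=\frac{\mu_0r}{\min\{n_1,n_2\}},\qquad k:=\lceil\log_2n\rceil .
\]
Then $\Vert\bu_i\Vert_2,\Vert\bv_j\Vert_2\le\sqrt\nu$. Also $k\le\min\{n,3\log n\}$ and $4^k\ge n^2\ge2n_1n_2$. The usual pair of orthogonal projections is
\[
\PTp\W:=(\bI-\U\U^\top)\W(\bI-\V\V^\top),\qquad\PT\W:=\W-\PTp\W .
\]

\paragraph*{Optimality Condition}
By a \emph{starting matrix} we mean $\U\V^\top$ or one of the $n_1n_2$ matrix units $\e_i\e_j^\top$. The following statement is deterministic and is proved in Appendix~\ref{app:prop}.

\begin{prop}\label{prop:chain}
Suppose that for every starting matrix $\W_0$ there are matrices $\W_1,\dots,\W_k$ such that, for $1\le\ell\le k$,
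\begin{enumerate}
\item[(a)] $\W_\ell$ agrees with $\PT\W_{\ell-1}$ at every position outside $\Omega$;
\item[(b)] $\Vert\W_\ell\Vert\le4^{-\ell}$.
\end{enumerate}
Then $\M$ is the only minimizer of~\eqref{eq:prog}.
\end{prop}

\paragraph*{Constructing the Sequences}
Define $q$ by $(1-q)^k=1-p$, so that $q\ge p/k$. Let $\delta^\ell_{ij}$, for $1\le\ell\le k$ and all $(i,j)$, be independent Bernoulli$(q)$ variables. We may take $\Omega$ to be the set of positions at which $\delta^\ell_{ij}=1$ for some $\ell$, since this set has the required law. Let $\bXi_\ell$ be the matrix with entries $1-\delta^\ell_{ij}/q$. For each starting matrix $\W_0$, set
\begin{equation}\label{eq:iter}
\W_\ell:=\bXi_\ell\circ\PT\W_{\ell-1},\qquad\ell=1,\dots,k .
\end{equation}
Condition (a) holds because $\bXi_\ell$ equals $1$ outside $\Omega$. (When $\W_0=\U\V^\top$, the matrices $\PT\W_\ell$ are the golfing residuals.)

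\paragraph*{The Contraction Lemma}
We measure the iterates in the norm
\[
\dn{\W}:=\max\Big\{\Vert\W\Vert,\ \ \nu^{-1/2}\max_i\Vert\e_i^\top\W\V\Vert_2,\ \ \nu^{-1/2}\max_j\Vert\U^\top\W\e_j\Vert_2\Big\}.
\]
A starting matrix has spectral norm $1$, and each of the vectors appearing in this definition is then some $\bu_i$, some $\bv_j$, or zero. Hence $\dn{\W_0}=1$. The next lemma is proved in Appendix~\ref{app:lem}.

\begin{lem}\label{lem:contract}
For each fixed matrix $\W$ and each $\ell$, with probability at least $1-2n^2e^{-q/(72\nu)}$,
\[
\dn{\bXi_\ell\circ\PT\W}\le\tfrac14\dn{\W}.
\]
\end{lem}

\paragraph*{Validating Condition (b)}
The matrix $\bXi_\ell$ is independent of $\W_{\ell-1}$, so Lemma~\ref{lem:contract} applies conditionally to each step of~\eqref{eq:iter}. There are $k(n_1n_2+1)\le n^3/2$ steps in all, and $q\ge p/(3\log n)\ge72(\beta+5)\nu\log n$. The probability that some step fails to contract is therefore at most
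\[
\frac{n^3}{2}\cdot2n^2\cdot n^{-(\beta+5)}=n^{-\beta}.
\]
If no step fails, then $\Vert\W_\ell\Vert\le\dn{\W_\ell}\le4^{-\ell}$ for every $\ell$ and every starting matrix. Proposition~\ref{prop:chain} now gives Theorem~\ref{thm:main}.\qed

\section{Discussion}\label{sec:disc}

Proofs of exact completion usually treat the existence of a certificate and injectivity on the tangent space as separate tasks. In the norm $\dn{\cdot}$ they become the same task, because standard incoherence places the sign matrix and all the matrix units in the unit ball. The same fact explains why joint incoherence plays no role. One thing is given up: we bound $\PT\bH$ in terms of $\PTp\bH$, for a feasible perturbation $\bH$, only up to a factor of order $n^2$. This is enough for exact recovery, but the approximate isometry gives a better factor, which matters when the observations are noisy.

\appendix
\section*{Appendices}

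\section{Proof of Proposition~\ref{prop:chain}}\label{app:prop}

Let $\bH\ne\bm 0$ vanish on $\Omega$, and put $t:=\Vert\PT\bH\Vert_*$ and $h:=\Vert\PTp\bH\Vert_*$. By (a),
\[
\langle\W_{\ell-1},\PT\bH\rangle=\langle\PT\W_{\ell-1},\bH\rangle=\langle\W_\ell,\bH\rangle=\langle\W_\ell,\PT\bH\rangle+\langle\W_\ell,\PTp\bH\rangle .
\]
Telescoping over $\ell$ and using (b), we find that every starting matrix satisfies
\begin{equation}\label{eq:tele}
|\langle\W_0,\PT\bH\rangle|\le4^{-k}t+h/3 .
\end{equation}
The nuclear norm of a matrix is at most the sum of the absolute values of its entries. Summing~\eqref{eq:tele} over the matrix units thus gives $t\le n_1n_2(4^{-k}t+h/3)$. Since $n_1n_2\le4^k/2$, it follows that $4^{-k}t\le h/3$. In particular $h>0$, because $\bH\neq\bm 0$. Taking $\W_0=\U\V^\top=\PT(\U\V^\top)$ in~\eqref{eq:tele} now yields $|\langle\U\V^\top,\bH\rangle|\le2h/3$.

Let $\tilde\U\tilde{\bm\Sigma}\tilde\V^\top$ be a compact SVD of $\PTp\bH$, and let $\bG:=\tilde\U\tilde\V^\top$. As $\U^\top\tilde\U=\bm 0$ and $\V^\top\tilde\V=\bm 0$, we have $\Vert\U\V^\top+\bG\Vert=1$, $\langle\bG,\M\rangle=0$ and $\langle\bG,\bH\rangle=h$. Hence
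\[
\Vert\M+\bH\Vert_*\ge\langle\U\V^\top+\bG,\M+\bH\rangle\ge\Vert\M\Vert_*-\tfrac23h+h>\Vert\M\Vert_*,
\]
as required.\qed

\section{Proof of Lemma~\ref{lem:contract}}\label{app:lem}

We use the matrix Bernstein inequality in the following form.

\begin{thm}[{\cite[Theorem~1.6]{tropp}}]\label{thm:bern}
Let $\X_a$ be finitely many independent, centered $d_1\times d_2$ random matrices with $\Vert\X_a\Vert\le B$. Assume that the two variance matrices $\sum_a\EE\X_a\X_a^\top$ and $\sum_a\EE\X_a^\top\X_a$ have spectral norm at most $\sigma^2$. Then, for $x>0$,
\[
\PP\Big(\Big\Vert\sum_a\X_a\Big\Vert\ge x\Big)\le(d_1+d_2)\exp\Big(-\frac{x^2/2}{\sigma^2+Bx/3}\Big).
\]
\end{thm}

By homogeneity we may assume $\dn{\W}=1$. The entries and rows of $\Z:=\PT\W$ are
\begin{align}
Z_{ij}&=\bu_i^\top(\U^\top\W\e_j)+(\e_i^\top\W\V)\bv_j-\bu_i^\top(\U^\top\W\V)\bv_j,\notag\\
\e_i^\top\Z&=\bu_i^\top\U^\top\W(\bI-\V\V^\top)+(\e_i^\top\W\V)\V^\top.\label{eq:row}
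\end{align}
Each term in the first line has absolute value at most $\nu$. The two terms in the second line are orthogonal and have length at most $\sqrt\nu$. Columns are symmetric to rows, so for all $i$ and $j$,
\begin{equation}\label{eq:det}
|Z_{ij}|\le3\nu,\qquad\Vert\e_i^\top\Z\Vert_2^2\le2\nu,\qquad\Vert\Z\e_j\Vert_2^2\le2\nu .
\end{equation}

The entries $\xi_{ij}$ of $\bXi_\ell$ are independent and centered, with $|\xi_{ij}|\le1/q$ and $\EE\xi_{ij}^2\le1/q$. By definition, $\dn{\bXi_\ell\circ\Z}$ is the largest of the norms of the $n+1$ sums
\[
\sum_{i,j}\xi_{ij}Z_{ij}\,\e_i\e_j^\top,\qquad\sum_j\xi_{ij}Z_{ij}\frac{\bv_j}{\sqrt\nu}\quad(1\le i\le n_1),\qquad\sum_i\xi_{ij}Z_{ij}\frac{\bu_i}{\sqrt\nu}\quad(1\le j\le n_2).
\]
By~\eqref{eq:det}, every summand has norm at most $B:=3\nu/q$. For the first sum, the variance matrices are diagonal with entries at most $\sigma^2:=2\nu/q$. For the others, viewed as $r\times1$ matrices, they are positive semidefinite with trace at most $\sigma^2$. In every case $d_1+d_2\le n$. Theorem~\ref{thm:bern} with $x=1/4$ shows that each sum has norm above $1/4$ with probability at most $ne^{-q/(72\nu)}$. A union bound over the $n+1\le2n$ sums finishes the proof.\qed

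\section{Proof of Theorem~\ref{thm:opt}}\label{app:opt}

We keep the notation of Section~\ref{sec:proof}; now $q\ge c\nu/3$. Fix a starting matrix $\W_0$. Run~\eqref{eq:iter} with $\bXi_1,\dots,\bXi_k$ taken in each of the $k!$ orders, and let $\bar\W_\ell$ be the average of the $\ell$-th iterates. Condition (a) is linear, so the sequence $\bar\W_\ell$ satisfies it. For (b) we use the following moment bound, in which
\[
\kappa:=3\nu,\qquad\eta:=8\kappa/q+8\kappa^2/q^2 .
\]

\begin{lem}\label{lem:moment}
If $s$ and $\ell$ are positive integers with $s\ell\le k$, then $\EE\Vert\bar\W_\ell\Vert^{2s}\le n\,\eta^{s\ell}$.
\end{lem}

Choose $c$ so large that $16\eta\le4^{-7}$, and take $s=\lfloor k/\ell\rfloor$, so that $s\ell\ge k/2$. By Markov's inequality,
\[
\PP\big(\Vert\bar\W_\ell\Vert>4^{-\ell}\big)\le n(16\eta)^{s\ell}\le n\,2^{-7k}\le n^{-6}.
\]
There are fewer than $n^3$ pairs $(\W_0,\ell)$, so Theorem~\ref{thm:opt} follows from a union bound and Proposition~\ref{prop:chain}.

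\subsection{Proof of Lemma~\ref{lem:moment}}

We quote the matrix Khintchine inequality~\cite[Section~7]{mjcft}: for fixed symmetric matrices $\A_a$, independent uniform signs $\varepsilon_a$ and an integer $s\ge1$,
\[
\EE\tr\Big(\sum_a\varepsilon_a\A_a\Big)^{2s}\le(2s-1)^s\tr\Big(\sum_a\A_a^2\Big)^s .
\]
(Powers are taken before traces.) Now let the $\A_a$ be rectangular and let the $\delta_a$ be independent Bernoulli$(q)$ variables. Symmetrization gives $\EE\Vert\sum_a(\delta_a-q)\A_a\Vert^{2s}\le4^s\,\EE\Vert\sum_a\varepsilon_a\delta_a\A_a\Vert^{2s}$. Applying the Khintchine inequality, given the $\delta_a$, to the matrices $\delta_a\left(\begin{smallmatrix}\bm0&\A_a\\\A_a^\top&\bm0\end{smallmatrix}\right)$, we obtain
\begin{equation}\label{eq:khin}
\EE\Big\Vert\frac1s\sum_a\Big(1-\frac{\delta_a}q\Big)\A_a\Big\Vert^{2s}\le\frac12\Big(\frac8{sq^2}\Big)^s\,\EE\Big[\tr\Big(\sum_a\delta_a\A_a\A_a^\top\Big)^s+\tr\Big(\sum_a\delta_a\A_a^\top\A_a\Big)^s\Big].
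\end{equation}

\paragraph*{Grouping the Batches}
Choose disjoint sets $G_1,\dots,G_\ell\subseteq\{1,\dots,k\}$ of size $s$. Let $\bar\bXi_m:=s^{-1}\sum_{t\in G_m}\bXi_t$, and define
\[
\Z_0:=\PT\W_0,\qquad\Z_m:=\PT(\bar\bXi_m\circ\Z_{m-1}),\qquad\X:=\bar\bXi_\ell\circ\Z_{\ell-1}.
\]
By multilinearity, $\X$ is an average of $\ell$-th iterates, each of which uses $\ell$ distinct batches. Averaging $\X$ over all relabelings of the batches therefore gives $\bar\W_\ell$. Relabeling preserves the law of $\X$, so $\EE\Vert\bar\W_\ell\Vert^{2s}\le\EE\Vert\X\Vert^{2s}$ by convexity.

\paragraph*{Passing to a Nonnegative Polynomial}
Define nonnegative random matrices $\bGamma_m$ and a linear map $\mathcal K$ by
\[
(\bGamma_m)_{ij}:=\frac8{sq^2}\sum_{t\in G_m}\delta^t_{ij},\qquad\mathcal K\Y:=\sum_{i,j}Y_{ij}\,\big(\PT(\e_i\e_j^\top)\big)^{\circ2}.
\]
The map $\mathcal K$ is self-adjoint and preserves entrywise nonnegativity. For fixed $\Z$ and fixed entrywise nonnegative $\bC$, inequality~\eqref{eq:khin} with $a=(t,i,j)$, $t\in G_m$, gives
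\begin{align}
\EE\Vert\bar\bXi_m\circ\Z\Vert^{2s}&\le\sum_{\bL}\EE\big\langle\bGamma_m\circ\bL,\Z^{\circ2}\big\rangle^s,\label{eq:top}\\
\EE\big\langle\bC,(\PT(\bar\bXi_m\circ\Z))^{\circ2}\big\rangle^s&\le\EE\big\langle\bGamma_m\circ\mathcal K\bC,\Z^{\circ2}\big\rangle^s.\label{eq:step}
\end{align}
Here $\bL$ runs over the $n$ indicator matrices of a single row or column. For~\eqref{eq:top}, take $\A_a=Z_{ij}\e_i\e_j^\top$; both matrices on the right of~\eqref{eq:khin} are then diagonal. For~\eqref{eq:step}, take $\A_a$ to be the column vector with coordinates $Z_{ij}\sqrt{C_{xy}}\,(\PT(\e_i\e_j^\top))_{xy}$, indexed by $(x,y)$; both traces are then at most $(\sum_a\delta_a\Vert\A_a\Vert_2^2)^s$.

Apply~\eqref{eq:top} with $m=\ell$, and then~\eqref{eq:step} with $m=\ell-1,\dots,1$, each time conditioning on the other groups. This is allowed because at stage $m$ the weight $\bC$ depends only on later groups and $\Z=\Z_{m-1}$ only on earlier ones. Using the self-adjointness of $\mathcal K$, we arrive at
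\[
\EE\Vert\X\Vert^{2s}\le\sum_{\bL}\EE S_{\bL}^s,\qquad S_{\bL}:=\langle\bL,\bGamma_\ell\circ\Y_{\ell-1}\rangle,
\]
where $\Y_0:=\Z_0^{\circ2}$ and $\Y_m:=\mathcal K(\bGamma_m\circ\Y_{m-1})$. It remains to show that $\EE S_{\bL}^s\le\eta^{s\ell}$.

\paragraph*{An Invariant Set}
Let $\mathcal C$ be the convex set of nonnegative matrices whose entries are at most $\kappa^2$ and whose row and column sums are at most $\kappa$. By~\eqref{eq:det}, it contains $\Y_0$ and every $(\PT(\e_i\e_j^\top))^{\circ2}$. We claim that $\mathcal K\Y\in\kappa\mathcal C$ for $\Y\in\mathcal C$. For the entries, \eqref{eq:det} gives
\[
(\mathcal K\Y)_{xy}\le\kappa^2\sum_{i,j}\big(\PT(\e_x\e_y^\top)\big)_{ij}^2=\kappa^2\big(\PT(\e_x\e_y^\top)\big)_{xy}\le\kappa^3 .
\]
For the row sums, \eqref{eq:row} with $\W=\e_i\e_j^\top$ gives
\[
\sum_y(\mathcal K\Y)_{xy}\le\sum_{i,j}Y_{ij}\big((\bu_x^\top\bu_i)^2+\nu\,\mathbb I\{i=x\}\big)\le\kappa\big(\Vert\bu_x\Vert_2^2+\nu\big)\le\kappa^2 .
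\]
Column sums are bounded in the same way, and the claim follows.

\paragraph*{Bounding the Moments}
We finish with a conditioning argument known from the study of subgraph counts~\cite{jor}. Let $F$ be an event that prescribes the value $1$ for at most $s$ of the variables $\delta^t_{ij}$ in each group. Then
\[
\EE[(\bGamma_m)_{ij}\mid F]\le\frac8q+\frac8{q^2}\pi^m_{ij}\qquad\text{for some }\pi^m_{ij}\ge0\text{ with }\sum_{i,j}\pi^m_{ij}\le1 .
\]
Let $\Y\in\mathcal C$. Since $\sum_{i,j}\pi^m_{ij}Y_{ij}\le\kappa^2$, the previous paragraph and the convexity of $\mathcal C$ show that
\[
\mathcal K\big(\EE[\bGamma_m\mid F]\circ\Y\big)\in\eta\,\mathcal C\qquad\text{and}\qquad\big\langle\bL,\EE[\bGamma_m\mid F]\circ\Y\big\rangle\le\eta .
\]
The matrices $\bGamma_m$ remain independent given $F$, and $S_{\bL}$ is linear in each of them. Hence $\EE[S_{\bL}\mid F]\le\eta^\ell$.

Finally, $S_{\bL}$ is a polynomial with nonnegative coefficients, and each of its monomials contains one variable from each group. For $0\le d<s$, the power $S_{\bL}^d$ is therefore a nonnegative combination of indicators of events $F$ of the above kind. It follows that $\EE S_{\bL}^{d+1}\le\eta^\ell\,\EE S_{\bL}^d$, and by induction $\EE S_{\bL}^s\le\eta^{s\ell}$.\qed

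\end{document}
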